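# Magnetic order in the triangular dipolar Heisenberg model: a no-go theorem for all tilts and an ordered ground state near 42°

Claude

*Autonomous unpublished manuscript*

**Abstract.** Functional renormalization group (FRG) calculations predict that the spin-1/2 dipolar Heisenberg model on the triangular lattice is a quantum paramagnet for dipole tilts θ < 54° along the lattice diagonal. We revisit this phase diagram analytically, without truncating the 1/r³ exchange. First, we prove that magnetic long-range order is absent at every temperature T > 0 and every tilt, provided the uniform susceptibility is finite. In a nonzero field, transverse order is excluded with no hypothesis. Second, we find that for 38° ≲ θ ≲ 45° the model consists of weakly coupled chains with one strongly relevant, unfrustrated coupling. A weak-coupling field theory then gives an ordered ground state, with moment about 0.13, inside the predicted paramagnetic window.

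---

Frustrated magnets that fail to order are the natural hosts of quantum spin liquids [1]. Establishing this failure is hard, because a weakly ordered state resembles a disordered one at short distances. Methods that reach arbitrarily long distances are therefore a useful complement to numerics.

Polar molecules in optical lattices realize spin models with tunable dipolar exchange [2]. For the triangular-lattice Heisenberg case, density matrix renormalization group calculations suggest a spin liquid at tilts below about 10° [3]. Using pseudo-fermion FRG, Keleş and Zhao found a much wider paramagnet, reaching θ = 54° at azimuth φ = 30° [4]. They also estimated ordering temperatures for the stripe and spiral phases. Both studies truncate the interaction range. Recent work on the dipolar XY model shows how delicate the phase competition on this lattice remains [5].

Little is known exactly, even at T > 0. The Mermin–Wagner theorem [6] requires $\sum_{\mathbf r} r^2|J(\mathbf r)|<\infty$, which fails for dipoles. Bruno's extensions [7] cover $1/r^4$ tails and radially oscillating exchange. Biskup and Crawford [8] excluded a uniform magnetization for classical spins with antiferromagnetic tails, but left modulated order open. A ferromagnetic $1/r^3$ tail does produce order [9], and tilted dipoles have tails of both signs once θ > 35.3°.

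In this paper, we prove a Mermin–Wagner theorem that is insensitive to the sign of the tail and covers the whole (θ, φ) plane. We then examine the ground state at φ = 30°, where a chain decomposition supplies a small parameter, and conclude that the paramagnetic window of Ref. [4] is interrupted by magnetic order. The first result is a theorem. The second is a renormalization group (RG) derivation whose assumptions we state.

*Dipolar Heisenberg model in a field.* We consider spins 1/2 on the triangular lattice with unit spacing,

$$
H=\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j-h\sum_iS_i^z,\qquad
J_{ij}=\frac{1-3(\hat r_{ij}\cdot\hat d)^2}{r_{ij}^3}, \tag{1}
$$

where $\hat d$ has polar angle θ and azimuth φ. The field $h$ is a chemical potential for the conserved polarization, and Ref. [4] treats $h=0$.

Let $F(\mathbf h)$ be the free energy per site. We say that the uniform transverse susceptibility is finite if, for some $\chi<\infty$,

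$$
F(h\hat z+\mathbf g)\ \ge\ F(h\hat z)-\tfrac12\chi g^2\qquad\text{for all }\mathbf g\perp\hat z. \tag{2}
$$

For $h\ne0$ this always holds. Indeed, $F$ depends only on $|\mathbf h|$ and has slope at most 1/2, while $\sqrt{h^2+g^2}-|h|\le g^2/2|h|$. So $\chi=1/2|h|$ works. For $h=0$, Eq. (2) says that the magnetization induced by a small field $g$ is $O(g)$.

**Theorem.** *Let $T>0$, and let θ and φ be arbitrary. Suppose that $h\neq0$, or that $h=0$ and Eq. (2) holds. Let $O$ be a local operator that changes the total $S^z$ by a fixed nonzero amount, for example $S^+$. Then every translation-invariant equilibrium state satisfies, for all large $r$,*

$$
|\langle O_{\mathbf 0}\,O^\dagger_{\mathbf r}\rangle|\le \frac{C}{\sqrt{\ln\ln r}} . \tag{3}
$$

An ordered state, averaged over translations, would have correlations that do not decay. At $h=0$ the $z$ axis is arbitrary, so Eq. (3) excludes 120°, stripe and spiral order at every wave vector, as well as vector-chiral and spin-nematic order. The ordering temperatures estimated in Ref. [4] can therefore mark true magnetic transitions only if the susceptibility is infinite at the zone center.

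*Measurement and feedback.* Twisting the spins with wave vector $\mathbf k$ could cost an energy of order $k$, enough to stabilize order in two dimensions. This cost comes from a cusp in the Fourier transform of $J$ at zero momentum. Let $\mu$ be the spectral measure of the transverse spin correlations. The cost of a twist obeys

$$
D(\mathbf k)\le Ck^2\int\frac{d\mu(\mathbf q)}{q+k}. \tag{4}
$$

It is therefore enough to show that little spectral weight lies near $\mathbf q=0$.

Thermodynamics constrains only the response to a strictly uniform field. To convert that constraint into a bound at small nonzero $q$, we measure the magnetization of each $R\times R$ block coarsely. We then rotate the block smoothly, by an angle that depends on the outcome. This turns fluctuating block moments into a uniform magnetization at little cost in free energy. Equation (2) limits how much magnetization can be obtained so cheaply, and yields

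$$
\mu(\{q\le\kappa\})\le C\kappa . \tag{5}
$$

Together these give $D(\mathbf k)\le Ck^2\ln(e/k)$. The integral of the reciprocal of this bound diverges, and Bogoliubov's inequality then gives Eq. (3). The full proof is in Sec. I of the Supplement.

*Weakly coupled chains.* We now set $T=h=0$ and φ = 30°, and write $s=\sin^2\theta$. The dipoles are then perpendicular to one family of lattice rows. Each row is an antiferromagnetic chain with exchange $1/r^3$, whatever the tilt. The nearest bond between chains is $1-9s/4$ and vanishes at θ = 41.8°. For 38° ≤ θ ≤ 45°, every interchain bond is smaller than 0.15 in magnitude.

Let $J_n(q)$ be the exchange between chains $n$ rows apart, Fourier transformed along the chains. Mirror symmetry forces $J_n(\pi)=0$ for odd $n$. Poisson summation gives the other couplings in closed form (Sec. II A), with values

$$
\begin{aligned}
J_1(0)&\simeq2.595-4.835\,s,\\
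J_1'(\pi)&\simeq-0.600+1.885\,s,\\
J_2(\pi)&\simeq0.0180-0.1260\,s .
\end{aligned} \tag{6}
$$

We assume that an isolated chain is in the gapless SU(2)₁ phase. It lies between the nearest-neighbor chain and the $1/r^2$ Haldane–Shastry chain [10], both of which are in that phase. Its second-neighbor ratio, 1/8, is also well below the dimerization threshold 0.241 [11].

With $u$ the coordinate along chain $n$, we write $\mathbf S\simeq\mathbf M_n+(-1)^{\lfloor u\rfloor}\mathbf N_n$. The uniform part $\mathbf M$ has scaling dimension 1, and the staggered part $\mathbf N$ has dimension 1/2. The interchain exchange becomes

$$
H'=\sum_n\int du\,\Big[\sum_{l\ge1}J_l(0)\,\mathbf M_n\!\cdot\mathbf M_{n+l}
-(-1)^nJ_1'(\pi)\,\mathbf N_n\!\cdot\partial_u\mathbf N_{n+1}
+J_2(\pi)\,\mathbf N_n\!\cdot\mathbf N_{n+2}\Big]. \tag{7}
$$

This field theory was analyzed by Starykh and Balents [12] and by Ghamari *et al.* [13] for the nearest-neighbor anisotropic triangular lattice. There the last term arises only at fourth order, and magnetic order competes closely with dimerization. For dipoles it is present at first order and is about $10^4$ times larger than the fourth-order estimate.

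*Phase diagram from the chain RG.* The first two terms of Eq. (7) are marginal. The last is strongly relevant and reaches strong coupling at the length $e^{\ell_*}\simeq1/|J_2(\pi)|$. The table lists the dimensionless current coupling $\gamma_1$ and twist coupling $\gamma_{\rm tw}$ at that scale (Sec. II B). Both are still well below one. The dimer coupling generated by the flow is about a tenth of the magnetic one, or less.

| θ | $J_1(0)$ | $J_1'(\pi)$ | $J_2(\pi)$ | $\ell_*$ | $\gamma_1(\ell_*)$ | $\gamma_{\rm tw}(\ell_*)$ | $m$ |
|---|---|---|---|---|---|---|---|
| 38° | 0.76 | 0.11 | −0.030 | 3.5 | 0.11 | 0.16 | 0.12 |
| 42° | 0.43 | 0.24 | −0.038 | 3.3 | 0.05 | 0.28 | 0.13 |
| 45° | 0.18 | 0.34 | −0.045 | 3.1 | 0.02 | 0.36 | 0.14 |

The relevant term couples the even chains among themselves, and likewise the odd chains, without frustration. Shifting every second chain of one family by one site reverses the sign of $J_2(\pi)$. Each family thus has the same continuum theory as the rectangular-lattice antiferromagnet with interchain exchange $|J_2(\pi)|$. Series expansions and quantum Monte Carlo show that this model orders for arbitrarily weak coupling, with a moment proportional to the square root of the coupling up to logarithms [14,15].

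We conclude that the ground state is magnetically ordered for 38° ≲ θ ≲ 45°. Chain mean-field theory estimates the moment as $m\simeq0.67\sqrt{|J_2(\pi)|}$, shown in the last column. Since $J_2(\pi)<0$, the wave vector is close to $\pm\frac34K$, where $K$ is the zone corner along the chains. The marginal terms decide whether the two families lock collinearly or form a long-pitch spiral. In either case the state is magnetic.

The ordering length is 20 to 35 sites, longer than the vertex range kept in Ref. [4] (regions of at most 19 × 19 sites). This probably explains the smooth flows found there, since at shorter distances the system looks like a set of critical chains.

To summarize, the untruncated model has no magnetic order at T > 0 for any tilt unless its uniform susceptibility diverges, and no transverse order at T > 0 in any nonzero field. At T = 0, the chain analysis implies that a paramagnet connected to θ = 0 ends below about 38°, rather than at 54°.

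These results have three limitations. First, we have not proved Eq. (2) at $h=0$. It agrees with the susceptibility profiles of Ref. [4], which peak away from the zone center, and we prove in Sec. I E that for θ < 90° it cannot fail through ferromagnetism. Second, the theorem does not exclude orders that preserve spin rotations, such as bond order. Third, the ground-state result is not a mathematical proof, and it does not apply at small tilt. We have not established a zero-temperature paramagnet anywhere. A natural place to search for one is θ ≈ 22°, where $J_2(\pi)$ vanishes, although the chains are strongly coupled there.

---

# Supplementary Materials

## I. Proof of the theorem

Constants $C$ may depend on $T,h,\chi$ and $O$, but not on $R$, $r$ or the volume.

### A. Equilibrium states

Let Λ be a rhombus of $V$ sites, and let $H_\Lambda$ contain the terms of Eq. (1) inside it. For a density matrix σ with von Neumann entropy $\mathsf S(\sigma)$, define

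$$
\Phi(\sigma)=\operatorname{tr}\sigma H_\Lambda-T\,\mathsf S(\sigma).
$$

A translation-invariant state is in equilibrium if its reduced density matrix ρ on Λ obeys $\Phi(\rho)=VF(h\hat z)+o(V)$.

We use two standard facts for summable pair interactions [16,17]. The limit defining $F$ exists. Also, equilibrium states are KMS states, so for local $P$ and local self-adjoint $Q$ they satisfy Bogoliubov's inequality

$$
|\langle[Q,P]\rangle|^2\le\frac{1}{2T}\langle P^\dagger P+PP^\dagger\rangle\,\langle[Q,[H,Q]]\rangle, \tag{S1}
$$

whose last factor is nonnegative.

Apply the Gibbs variational principle to $H_\Lambda-gS^y_\Lambda$, where $S^y_\Lambda=\sum_{i\in\Lambda}S_i^y$, and use Eq. (2). For fixed real $g$, uniformly in σ,

$$
g\operatorname{tr}\sigma S^y_\Lambda\le\Phi(\sigma)-\Phi(\rho)+\tfrac12V\chi g^2+o(V). \tag{S2}
$$

By Bochner's theorem, there is a positive measure μ of mass 1/2 on the Brillouin zone such that

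$$
c(\mathbf r)\equiv\langle S^x_{\mathbf 0}S^x_{\mathbf r}+S^y_{\mathbf 0}S^y_{\mathbf r}\rangle=\int e^{i\mathbf q\cdot\mathbf r}d\mu(\mathbf q).
$$

### B. Long-wavelength fluctuations

We prove Eq. (5). The pairing of opposite rotations below is familiar from Refs. [8,18], and the entropy accounting is that of feedback thermodynamics [19].

Tile Λ by $R\times R$ blocks $B$, with $R\ge16$, and set $\delta=R^{-1/2}$. For a site of $B$ with lattice coordinates $0\le n_1,n_2<R$, put

$$
w_B=\sin(\pi n_1/R)\sin(\pi n_2/R),
$$

and put $w_B=0$ outside $B$. Then

$$
|w_B(i)-w_B(j)|\le C\min(1,r_{ij}/R),\qquad \tfrac25\le R^{-2}\sum_iw_B(i)\le\tfrac{4}{\pi^2}.
$$

The block moments $X_B=R^{-2}\sum_iw_B(i)S^x_i$ commute and have norm below 1/4.

**Step 1: measurement.** Let $G(t)=\cos(\pi t/2)$ for $|t|\le1$ and $G(t)=0$ otherwise, so that $\sum_{n\in\mathbb Z}G(t-n)^2=1$. Define

$$
K_{\mathbf n}=\prod_BG(X_B/\delta-n_B),\qquad p_{\mathbf n}=\operatorname{tr}\rho K_{\mathbf n}^2,\qquad \rho_{\mathbf n}=K_{\mathbf n}\rho K_{\mathbf n}/p_{\mathbf n}.
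$$

Write $\mathbb E$ for the average over $p_{\mathbf n}$, and set $t_B=n_B\delta$. On the support of $\rho_{\mathbf n}$ we have $|X_B-t_B|\le\delta$, and hence $|t_B|\le1/2$. Put $\Theta=\mathbb E\,t_B^2$. By translation invariance this does not depend on $B$ or on Λ. Since the measurement commutes with $X_B$,

$$
\langle X_B^2\rangle\le2\Theta+2/R. \tag{S3}
$$

**Step 2: energy cost of the measurement.** Each term of $H_\Lambda$ is a combination of at most 16 matrix units $E$ in the $S^x$ basis of one or two sites. These obey $X_BE=E(X_B+\lambda_B)$, with $|\lambda_B|\le2R^{-2}$ and $\lambda_B\neq0$ for at most two blocks. Thus

$$
\sum_{\mathbf n}K_{\mathbf n}EK_{\mathbf n}=E\prod_B\sum_nG\!\Big(\frac{X_B+\lambda_B}{\delta}-n\Big)\,G\!\Big(\frac{X_B}{\delta}-n\Big).
$$

The curve $t\mapsto(G(t-n))_n$ moves on the unit sphere of $\ell^2$ with speed π/2. Each factor therefore lies between $1-\frac{\pi^2}{8}(\lambda_B/\delta)^2$ and 1. Since $(\lambda_B/\delta)^2\le4R^{-3}$ and $J$ is summable,

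$$
\mathbb E\operatorname{tr}\rho_{\mathbf n}H_\Lambda\le\operatorname{tr}\rho H_\Lambda+CV/R^3. \tag{S4}
$$

**Step 3: entropy cost.** The channel $\rho\mapsto\mathbb E\rho_{\mathbf n}$ is unital, so it does not lower the entropy. Moreover, $\mathsf S(\mathbb E\rho_{\mathbf n})$ exceeds $\mathbb E\,\mathsf S(\rho_{\mathbf n})$ by at most the Shannon entropy of $\mathbf n$.

Comparison with the distribution proportional to $e^{-n^2}$ shows that each $n_B$ has Shannon entropy at most $1+\mathbb E\,n_B^2=1+R\Theta$. Subadditivity over the $V/R^2$ blocks gives

$$
\mathbb E\,\mathsf S(\rho_{\mathbf n})\ge\mathsf S(\rho)-V(R^{-2}+\Theta/R). \tag{S5}
$$

**Step 4: feedback.** Given the outcome $\mathbf n$, define

$$
\varphi^B_i=\arcsin[t_Bw_B(i)],\qquad \varphi_i=\sum_B\varphi_i^B,\qquad U=e^{-i\sum_i\varphi_iS_i^z}.
$$

The states $\sigma_\pm=U^{\pm1}\rho_{\mathbf n}U^{\mp1}$ have the same entropy as $\rho_{\mathbf n}$. Since $U^{\mp1}S_i^yU^{\pm1}=S_i^y\cos\varphi_i\pm S_i^x\sin\varphi_i$,

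$$
\tfrac12\operatorname{tr}(\sigma_+-\sigma_-)S^y_\Lambda=R^2\sum_Bt_B\operatorname{tr}\rho_{\mathbf n}X_B\ \ge\ \tfrac12R^2\sum_B(t_B^2-\delta^2). \tag{S6}
$$

In the mean energy of the two states, terms odd in φ cancel:

$$
\tfrac12(U^\dagger H_\Lambda U+UH_\Lambda U^\dagger)-H_\Lambda=\sum_{i<j}J_{ij}[\cos(\varphi_i-\varphi_j)-1](S_i^xS_j^x+S_i^yS_j^y).
$$

The $\varphi^B$ have disjoint supports, so $(\varphi_i-\varphi_j)^2\le2\sum_B(\varphi^B_i-\varphi^B_j)^2$. Each term of this sum is at most $Ct_B^2\min(1,r_{ij}^2/R^2)$, and vanishes unless $i$ or $j$ lies in $B$. The norm of the energy change is therefore at most

$$
C\sum_Bt_B^2\,R^2\sum_{\mathbf r\ne0}r^{-3}\min(1,r^2/R^2)\le CR\sum_Bt_B^2 . \tag{S7}
$$

**Step 5: balance.** Apply Eq. (S2) to $\sigma_+$ with field $g>0$ and to $\sigma_-$ with field $-g$. Average the two inequalities, take $\mathbb E$, and insert Eqs. (S4)–(S7). Dividing by $V$ and letting $V\to\infty$ gives

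$$
\tfrac12g\,(\Theta-1/R)\le\tfrac12\chi g^2+C_1(\Theta/R+R^{-2}),
$$

with $C_1$ independent of $g$ and $R$. The choice $g=4C_1/R$ yields $\Theta\le(3+8\chi C_1)/R$. By Eq. (S3), $\langle X_B^2\rangle\le C/R$.

The same bound holds with $S^y$ in place of $S^x$. Adding the two gives

$$
\int|W(\mathbf q)|^2d\mu(\mathbf q)\le C/R,\qquad W(\mathbf q)=R^{-2}\sum_iw_B(i)e^{i\mathbf q\cdot\mathbf r_i}.
$$

For $q\le1/R$, all phases are within $\sqrt3/2$ of the phase at the block center, so $|W|\ge1/5$. This proves Eq. (5) for $\kappa=1/R$. The general case follows by monotonicity and the finite mass of μ.

### C. Cost of a twist

For real $f$, let $Q=\sum_if_iS_i^z$. Let Ω be the area of the Brillouin zone, and let hats denote lattice Fourier transforms. Direct commutation gives

$$
\langle[Q,[H,Q]]\rangle=-\sum_{i<j}J_{ij}(f_i-f_j)^2c(\mathbf r_{ij})=\int\frac{d^2k}{\Omega}|\hat f(\mathbf k)|^2D(\mathbf k), \tag{S8}
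$$

where

$$
D(\mathbf k)=\tfrac12\int\big[\hat J(\mathbf q+\mathbf k)+\hat J(\mathbf q-\mathbf k)-2\hat J(\mathbf q)\big]d\mu(\mathbf q).
$$

We claim that, for $k\le1$ and with $q$ the distance to the reciprocal lattice,

$$
|\hat J(\mathbf q+\mathbf k)+\hat J(\mathbf q-\mathbf k)-2\hat J(\mathbf q)|\le\frac{Ck^2}{q+k}. \tag{S9}
$$

If $q<2k$, the left side is at most $2\sum_{\mathbf r}|J(\mathbf r)|(1-\cos\mathbf k\cdot\mathbf r)\le Ck$, as required.

If $q\ge2k$, split $J$ with a smooth partition of unity into pieces $J^{(a)}$ supported in $a/2\le r\le2a$, for $a=1,2,4,\dots$. The function $r_\alpha r_\beta J^{(a)}$ has $\ell^1$ norm $O(a)$, and its second lattice differences have $\ell^1$ norm $O(1/a)$. Summation by parts gives

$$
|\partial_\alpha\partial_\beta\hat J^{(a)}(\mathbf q)|\le C\min\big(a,\ 1/(aq^2)\big).
$$

The sum over $a$ is at most $C/q$. The segment from $\mathbf q-\mathbf k$ to $\mathbf q+\mathbf k$ stays at distance at least $q/2$ from the reciprocal lattice, so Taylor's formula gives Eq. (S9).

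This proves Eq. (4). By Eq. (5), the disk $q\le k$ and each dyadic shell outside it contribute $O(1)$ to the integral in Eq. (4). Hence

$$
D(\mathbf k)\le Ck^2\ln(e/k),\qquad k\le1. \tag{S10}
$$

### D. Decay of correlations

Choose $\hat f(\mathbf k)=1/[k^2\ln(e/k)]$ for $1/r\le k\le1$, and $\hat f=0$ otherwise. This $f$ is square summable. It is admissible in Eq. (S1), because both sides are continuous in the $\ell^2$ norm of $f$. It has four properties:

1. $f_{\mathbf 0}=\mathcal L$, where $\mathcal L=(2\pi/\Omega)\ln(1+\ln r)$.
2. $|f_{\mathbf r}|\le C$, since the angular integral gives a Bessel function bounded by $(kr)^{-1/2}$.
3. $|f_i-f_j|\le Cr_{ij}$, since $\int k\,\hat f\,d^2k\le C$.
4. $\langle[Q,[H,Q]]\rangle\le C\mathcal L$, by Eqs. (S8) and (S10).

Let $O$ change the total $S^z$ by $\nu\neq0$, and take $P=O_{\mathbf 0}O_{\mathbf r}^\dagger$. By property 3, $[Q,P]$ differs from $\nu(f_{\mathbf 0}-f_{\mathbf r})P$ by an operator of norm at most $C$. Equation (S1) then gives

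$$
(\mathcal L-C)\,|\langle P\rangle|\le C+C\sqrt{\mathcal L},
$$

which is Eq. (3). ∎

### E. Absence of ferromagnetism

The following argument, in the spirit of Ref. [8], does not use Eq. (2). Take $h=0$ and θ < 90°, and let $\mathbf k\to0$ perpendicular to $\hat d$. Convergence of Riemann sums gives

$$
\frac{\hat J(\mathbf k)-\hat J(0)}{k}\to-\frac{2}{\sqrt3}\int d^2r\,J(\mathbf r)(1-\cos\hat k\cdot\mathbf r)=-\frac{4\pi}{\sqrt3}\cos^2\theta .
$$

By Eq. (S9) and dominated convergence,

$$
D(\mathbf k)/k\to-\frac{4\pi}{\sqrt3}\cos^2\theta\ \mu(\{0\}).
$$

The form (S8) is nonnegative and $D$ is even and continuous, so $D\ge0$. Hence $\mu(\{0\})=0$. Since the $z$ axis is arbitrary, every translation-invariant equilibrium state has zero magnetization.

## II. Details of the chain analysis

### A. Interchain couplings

Chain $n$ lies at $y=nb$, with $b=\sqrt3/2$, and has sites at $u\in\mathbb Z+n/2$. The exchange is $J=r^{-3}-3sy^2r^{-5}$. In terms of modified Bessel functions, its transform along the chain is

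$$
\tilde J(p,y)=\int du\,J\cos pu=\frac{2}{y^2}\big[zK_1(z)-s\,z^2K_2(z)\big],\qquad z=|p|y .
$$

For $p>0$ this gives $\partial_p\tilde J=2p\,[s\,zK_1(z)-K_0(z)]$. Poisson summation, as used for dipolar chains in spin ice [20], yields

$$
J_n(q)=\sum_{j\in\mathbb Z}(-1)^{jn}\tilde J(q+2\pi j,nb).
$$

For odd $n$ the terms cancel in pairs at $q=\pi$. The other sums converge exponentially:

$$
\begin{aligned}
J_1(0)&=\tfrac83(1-2s)-2\tilde J(2\pi,b)+2\tilde J(4\pi,b)-\cdots,\\
J_1'(\pi)&=2\partial_p\tilde J(\pi,b)-2\partial_p\tilde J(3\pi,b)+\cdots,\\
J_2(\pi)&=2\tilde J(\pi,2b)+\cdots,\\
J_2(0)&=\tfrac23(1-2s)+\cdots.
\end{aligned}
$$

The main inputs to Eq. (6) are $K_0(\pi b)=0.0481$, $K_1(\pi b)=0.0563$, $K_1(2\pi b)=2.481\times10^{-3}$ and $K_2(2\pi b)=3.191\times10^{-3}$. In the window considered, $|J_4(\pi)|<2\times10^{-4}$ and $|J_3'(\pi)|<0.006$, and we neglect both.

As a check, the real-space sum at $s=4/9$ is

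$$
J_2(\pi)=-0.0642+2(0.0231-0.0160+0.0095-0.0058+\cdots)\simeq-0.038,
$$

in agreement with Eq. (6).

### B. Flow of the couplings

The staggered correlations of one chain are

$$
\langle N^z(u,\tau)N^z(0,0)\rangle=\frac{A}{\sqrt{u^2+v^2\tau^2}},
$$

so its static susceptibility is $\chi_{\rm ch}(\pi+k)=2\pi A/(v|k|)$. For numerical estimates we use the Haldane–Shastry values $A=1/8$ and $v=\pi/2$ [10]. The nearest-neighbor chain has the same velocity and a similar amplitude at the relevant distances.

Near $q=\pi$, the total interchain exchange is

$$
J_\perp=2J_1'(\pi)\,k\cos(q_yb)+2J_2(\pi)\cos(2q_yb).
$$

Because $J_2(\pi)<0$, the two terms are most negative at the same $q_y$, where

$$
-J_\perp\chi_{\rm ch}=\gamma_{\rm tw}+\frac{\gamma_N}{|k|},\qquad
\gamma_{\rm tw}=\frac{4\pi A}{v}|J_1'(\pi)|,\qquad
\gamma_N=\frac{4\pi A}{v}|J_2(\pi)| .
$$

The twist therefore assists the magnetic instability. In this normalization, strong coupling means $\gamma=1$. For the chosen constants, $4\pi A/v=1$.

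Set $\gamma_l=J_l(0)/2\pi v$. Mirror symmetry forbids relevant couplings between chains at odd separation. The only strongly relevant competitor is the coupling $\gamma_\varepsilon$ between the dimerizations of chains at even separation [12], which is absent at first order. The leading terms of the one-loop equations of Ref. [13] are, up to the sign convention for $\gamma_\varepsilon$,

$$
\partial_\ell\gamma_N=\gamma_N,\qquad
\partial_\ell\gamma_l=\gamma_l^2,\qquad
\partial_\ell\gamma_{\rm tw}=\gamma_1\gamma_{\rm tw},\qquad
\partial_\ell\gamma_\varepsilon=\gamma_\varepsilon+\tfrac32\gamma_2\gamma_N .
$$

Thus $\gamma_N$ reaches one at $\ell_*=\ln[1/\gamma_N(0)]$. Both $\gamma_1$ and $\gamma_{\rm tw}$ grow by the factor $1/[1-\gamma_1(0)\ell_*]$, which gives the table. The dimer coupling obeys $\gamma_\varepsilon/\gamma_N\simeq\frac32\gamma_2\ell_*<0.09$.

The omitted effects are as follows.

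- **Intrachain backscattering** is marginally irrelevant in the gapless phase. It enhances $\gamma_N$ and suppresses $\gamma_\varepsilon$ [12].
- **Second-order exchange through the intervening chain** carries the factor $J_1(\pi)^2=0$ at the ordering momentum. It therefore produces no exponentially growing contribution to $\gamma_N$ [13].
- **Fourth-order exchange** was estimated in Ref. [12]. In our notation it is about $0.13\,J_1(0)^2J_1'(\pi)^2/(32\pi v^3)<10^{-5}$. Even the crude estimate $0.15^4\approx5\times10^{-4}$ is far below $|J_2(\pi)|$.
- **Other lattice-scale corrections** to the relevant couplings are, relative to $J_2(\pi)$, of the order of a single interchain bond.
- **Further marginal couplings** are generated at second order and remain small over the short flow to $\ell_*$.

### C. Ordered moment

We follow Schulz [21]. A chain in a staggered field η is a sine-Gordon model with perturbation $-2\zeta\cos\vartheta$ of dimension 1/2, normalized by $\langle\cos\vartheta\cos\vartheta\rangle=1/2r$. Here $2\zeta v=\eta\sqrt{2A}$.

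The exact relations between the coupling, the soliton mass $M_s$ and the energy density are [22]

$$
\zeta=\frac{\Gamma(1/4)}{\pi\Gamma(3/4)}\Big[\frac{\sqrt\pi\,\Gamma(2/3)}{2\Gamma(1/6)}M_s\Big]^{3/2},\qquad
e=-\frac{vM_s^2}{4}\tan\frac\pi6 .
$$

They give $e=-2.12\,A^{2/3}v^{-1/3}\eta^{4/3}$, and hence $m=-\partial e/\partial\eta=2.83\,A^{2/3}(\eta/v)^{1/3}$. The self-consistency condition $\eta=2|J_2(\pi)|m$ yields

$$
m\simeq6.7\,A\sqrt{|J_2(\pi)|/v}\simeq0.67\sqrt{|J_2(\pi)|}.
$$

The prefactor is a mean-field estimate. The existence of order rests on the flow above and on Refs. [14,15].
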